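\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}\nc{\pa}{\partial}\nc{\CC}{\mathbb C}
\nc{\A}{\mathfrak a}\nc{\G}{\mathfrak g}\nc{\HH}{\mathfrak h}
\nc{\mm}{\mathfrak m}\nc{\cV}{\mathcal V}\nc{\cM}{\mathcal M}
\nc{\cO}{\mathcal O}\nc{\hh}{[[\hbar]]}\nc{\al}{\alpha}
\nc{\la}{\lambda}\nc{\wt}{\widetilde}\nc{\wh}{\widehat}
\nc{\per}{\on{per}}\nc{\Der}{\on{Der}}

\begin{document}

\title[Classification of quasi-Hopf algebras]{Classification of the quasi-Hopf
algebras associated with semisimple Lie algebras and complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to twist, all quasi-Hopf deformations of the enveloping algebra
of a split or twisted semisimple current algebra on a smooth affine curve. The
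quantizations of Drinfeld's quasi-Lie bialgebra attached to a differential are
classified by a period in de Rham cohomology. This strengthens the known
existence theorems and extends Drinfeld's uniqueness theorem for Yangians to
arbitrary curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

We classify the quantizations of the quasi-Lie bialgebras which Drinfeld attached
to curves in \cite{Dr:QH}. Let $C$ be a smooth projective complex curve of genus
$g_C$, let $S\subset C$ be finite and nonempty, and let $R$ be the ring of
functions on $X=C-S$. Let $\omega$ be a differential without zeros or poles on
$X$, and set $\pa=d/\omega$. Let $L$ be $\A\otimes R$, with $\A$ semisimple, or a
twisted form of it. Then $L$ is the Lagrangian subalgebra of a Manin pair, so it is
a quasi-Lie bialgebra, defined up to twist. For untwisted $L$, Enriquez
\cite[Theorem 9.1]{En} constructed one quantization of an extension of this pair,
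with Lagrangian subalgebra $\G^{out}=L\oplus\CC D$. The case
$\A=\mathfrak{sl}_2$ is due to Enriquez and Rubtsov \cite{ER}.

Here we find all the quantizations of $L$ and of $\G^{out}$, twisted forms
included. For $\A$ simple, there is a canonical bijection (Theorem \ref{thm:per})
$$
\per:\ \{\text{quantizations of }L\}/(\text{isomorphism, twist})
\ \longrightarrow\ [\omega]+\hbar H^1_{dR}(X)\hh .
$$
Thus a quantization depends on exactly $2g_C-1+|S|$ formal series, and it is
unique only on the affine line. The same series parametrize the quantizations of
$\G^{out}$ (Theorem \ref{thm:ext}). Every universal quantization functor yields the
period $[\omega]$, so its value on $L$ does not depend on an associator. The algebra
generated by the regular currents of \cite{En} has period $\la[\omega]$ for a
scalar series $\la$ (Theorem \ref{thm:currents}). It is therefore twist equivalent
to the universal quantization, after a change of the parameter $\hbar$.

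Behind these statements is a classification with no hypothesis on the classical
limit (Theorem \ref{thm:all}). The quasi-Hopf deformations of $UL$ correspond to
the formal vector fields $v\in\hbar\Der(R)\hh$, modulo formal automorphisms of
$X$. In particular, the vector field may have zeros of any order.

\subsection{}

The earlier results are the following. Enriquez and Halbout \cite{EH}, building on
\cite{EK}, proved that every quasi-Lie bialgebra has a quantization; another proof
is in \cite{SS}. We use their theorem for existence. As far as we know, uniqueness
had been established only for $X=\mathbb A^1$, $\omega=dz$ and homogeneous Hopf
quantizations. This is Drinfeld's theorem on the Yangian \cite{Dr:Y}, of which
Gautam, Wendlandt and Xu gave a proof in \cite{GWX}. A cohomological argument for
cotangent Lie algebras is outlined in \cite{AN}. The classical structures were
classified on $\A[z]$ and $\A[[z]]$ in \cite{MSZ} (Lie bialgebras), and on $\A[[z]]$
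in \cite{AMS} (quasi-Lie bialgebras). Derivations of twisted forms are described in
\cite{Pi}, and rigidity of split current algebras is known (see \cite{LR,Zu}).

Our deformation argument follows \cite[\S3]{Dr:QH} and is an analogue of the
dequantization theorem of \cite{EK}. The period is modelled on the period of a
symplectic quantization \cite{BK}, with the Yangian in the role of the Weyl
algebra. The maps used to define it are analogues of the homomorphism of \cite{GTL}
from a quantum loop algebra to the completed Yangian.

Three things are not done here. We treat the Lagrangian subalgebra, and not the
ambient algebra of the Manin pair with its $R$-matrix. We do not compute the series
$\la$. When $\pa$ has multiple zeros, we do not prove that the parametrization is
independent of the quantization functor.

Section \ref{sect:kernels} describes the classical structures, and Section
\ref{sect:coh} computes the cohomology which controls them. Section \ref{sect:def}
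reduces quantum deformations to classical ones, and Section \ref{sect:class} gives
the classification. The period is constructed in Section \ref{sect:per} and
computed for the algebras of \cite{En} in Section \ref{sect:currents}.

\section{Kernels and quasi-Lie bialgebras}\label{sect:kernels}

\subsection{Notation}

From now on $X=\on{Spec}R$, where $R$ is a finite product of localizations of
coordinate rings of smooth connected affine complex curves. Function fields are
allowed. We set $\cV=\Der(R)$ and denote by $R_0$ the locally constant functions.
We fix an $R$-Lie algebra $L$ which, over each component of $X$, becomes constant
with simple fibre $\A$ after an \'etale cover. Any form of a semisimple Lie algebra
is of this type, once $X$ is replaced by the finite \'etale cover which labels its
simple ideals.

Tensor products and cohomology are over $\CC$ unless stated otherwise. A dot denotes
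the adjoint action on tensors. Let $\kappa$ be the Killing form of $L$ over $R$, and
let $t\in L\otimes_RL$ be the dual element. For any $R$-module $N$, the following
facts descend from the split case.
\begin{itemize}
\item[(W1)] The $R$-linear cohomology of $L$ with coefficients in $L\otimes_RN$
vanishes in all degrees.
\item[(W2)] The $R$-linear $L$-maps $L\to L\otimes_RN$ are the maps
$a\mapsto a\otimes n$. Also $(L\otimes_RL\otimes_RN)^L=t\otimes N$.
\item[(W3)] The bracket $L\otimes_RL\to L$ is onto. Its kernel is spanned by the
$a\otimes b+b\otimes a$ and the $[a,b]\otimes e+[b,e]\otimes a+[e,a]\otimes b$.
\end{itemize}

The space $L^{\otimes n}$ consists of the sections of a vector bundle on $X^n$. Let
$\cM_n$ be the space of its sections with poles on the diagonals. Off the diagonals,
$R^{\otimes n}\otimes L$ maps onto the direct sum of the $n$ pullbacks of $L$. Hence
\begin{equation}\label{noinv}
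(\cM_n)^L=0\qquad(n\geq1).
\end{equation}

\subsection{Kernels}

A \emph{kernel} with \emph{residue} $v\in\cV$ is an element $r\in\cM_2$ with at most
a simple pole, such that $(f\otimes1-1\otimes f)r$ restricts to $v(f)t$ on the
diagonal for all $f\in R$. Two kernels with the same residue differ by an element of
$L\otimes L$. Every $v$ is a residue, because $X^2$ is affine, and $-r_{21}$ has the
same residue as $r$. We may therefore fix antisymmetric kernels $r_v$ depending
linearly on $v$.

For an antisymmetric kernel $r$, set
$$
\delta_r(a)=a\cdot r,\qquad
\varphi_r=-[r_{12},r_{13}]-[r_{12},r_{23}]-[r_{13},r_{23}].
$$
By invariance of $t$, the polar parts of these expressions along each diagonal
vanish. So $\delta_r(a)\in\wedge^2L$ and $\varphi_r\in\wedge^3L$. These are the
formulas for the twist by $r$ of the zero quasi-Lie bialgebra structure. The
verification of the axioms for a twist uses only antisymmetry and the Jacobi
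identity, so it is valid in the spaces $\cM_n$. Thus $(L,\delta_r,\varphi_r)$ is a
quasi-Lie bialgebra, and its twist by $\pi\in\wedge^2L$ is given by $r+\pi$.

The canonical element of Drinfeld's Manin pair is a kernel with residue $\pa$, up to
the normalization of the invariant form. So $r_\pa$ gives his structure up to twist.

\section{Cohomology of current algebras}\label{sect:coh}

\subsection{Derivations and rigidity}

\begin{prop}\label{prop:der}
Let $N$ be an $R$-module. Each cocycle $\gamma:L\to L\otimes_RN$ has a \emph{symbol}
$w\in\Der(R,N)$, defined by $\gamma(fa)=f\gamma(a)+a\otimes w(f)$. The symbol induces
an isomorphism $H^1(L,L\otimes_RN)\simeq\Der(R,N)$.
\end{prop}

\begin{proof}
Set $\gamma_f(a)=\gamma(fa)-f\gamma(a)$. The cocycle identity gives
$\gamma_f([b,a])=b\cdot\gamma_f(a)$. As $L$ is perfect, $\gamma_f$ is $R$-linear. By
(W2) it has the form $a\mapsto a\otimes w(f)$, and $w$ is clearly a derivation. If
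$w=0$, then $\gamma$ is a coboundary by (W1).

For surjectivity it suffices to realize $d:R\to\Omega^1_R$. Choose a connection on the
projective module $L$. Its coboundary is $R$-bilinear, so by (W1) an $R$-linear
correction makes the connection a cocycle.
\end{proof}

We fix a linear lift $w\mapsto\bar w$ from $\cV$ to $\Der(L)$. A derivation of $L$ with
symbol $w$ acts on $\cM_n$ and kills $t$. It therefore sends a kernel with residue $v$
to a kernel with residue $[w,v]$.

\begin{lemma}\label{lemma:fibre}
If $k$ is an algebraic closure of the function field of a component of $X$, then
$H^2(L,L\otimes_Rk)=0$.
\end{lemma}

\begin{proof} See Appendix \ref{app}. \end{proof}

\begin{prop}\label{prop:rigid}
$H^2(L,L)=0$.
\end{prop}

\begin{proof}
Let $N$ be the product of the fields $k$ over the components of $X$. Since
$\Omega^1_R$ is projective, Proposition \ref{prop:der} shows that
$H^1(L,L\otimes_RN)\to H^1(L,L\otimes_R(N/R))$ is onto. So $H^2(L,L)$ injects into
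$H^2(L,L\otimes_RN)=0$.
\end{proof}

\subsection{Cobrackets}

\begin{prop}\label{prop:cob}
Every cocycle $\gamma:L\to L\otimes L$ is $a\mapsto a\cdot r$ for a unique kernel $r$.
The residue gives an isomorphism $H^1(L,\wedge^2L)\simeq\cV$.
\end{prop}

\begin{proof}
Set $B=R\otimes R$, and extend $\gamma$ to a $B$-linear cocycle on $B\otimes L$. This
Lie algebra is a module over $R^{\otimes3}$. Let $J_1,J_2\subset R^{\otimes3}$ be the
ideals of the diagonals $z_3=z_1$ and $z_3=z_2$. The ideal
$\mathfrak n=J_1J_2(B\otimes L)$ acts trivially on $L\otimes L$. So
$\gamma([x,n])=x\cdot\gamma(n)$ for $n\in\mathfrak n$, and $\gamma$ kills
$[\mathfrak n,\mathfrak n]=J_1J_2\mathfrak n$. It follows that
$x\cdot y\cdot\gamma(n)=0$ for $x\in J_1(B\otimes L)$ and $y\in J_2(B\otimes L)$. Off
the diagonal of $X^2$, these $x$ and $y$ act as arbitrary elements of the second and
first copy of $L$ respectively. Hence $\gamma(\mathfrak n)=0$.

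Off the diagonal, $(B\otimes L)/\mathfrak n$ is the direct sum of the two pullbacks of
$L$. The Casimir element of the first acts on $\cM_2$ as the identity. So
$\gamma(a)=a\cdot r$ for some $r\in\cM_2$, which is unique by (\ref{noinv}).

For $f\in R$, the section
$$
(fa)\cdot r-(1\otimes f)(a\cdot r)=(f\otimes1-1\otimes f)[a\otimes1,r]
$$
is regular. If $r$ had a pole of order at least $2$, its leading coefficient would be
killed by $L$ acting on the first factor, which is impossible. So the pole is at most
simple. The polar part is invariant, and $r$ is a kernel by (W2). Finally, by
uniqueness, $r$ is antisymmetric if $\gamma$ takes values in $\wedge^2L$.
\end{proof}

\subsection{Extension by a derivation}

Let $\pa\in\cV$ be nonzero on each component of $X$. Set $\wt L=L\rtimes\CC D$, where
$[D,a]=\bar\pa a$. In the setting of \cite{En}, this is $\G^{out}$. By (\ref{noinv}),
$\wedge^2\wt L$ and $\wedge^3\wt L$ have no nonzero invariants.

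\begin{prop}\label{prop:ext}
1) Every class in $H^2(\wt L,\wt L)$ contains a cocycle which vanishes on $L\times L$
and sends $(D,a)$ to $\bar wa$, for some $w\in\cV$.

2) Every class in $H^1(\wt L,\wedge^2\wt L)$ contains $x\mapsto x\cdot r_{c\pa}$ for
some $c\in R_0$.
\end{prop}

\begin{proof}
Take $a\in L$ with $\kappa(a,a)\neq0$. The subalgebra $Ra$ is abelian, and
$\kappa([Ra,L],a)=0$. The map $P(f)=\kappa(\bar\pa(fa),a)$ is a differential operator on
$R$ with symbol $\kappa(a,a)\pa$, so it has infinite rank.

1) Write a cocycle $\nu$ on $L\times L$ as $\nu_0+\eta D$. Then $\eta$ is a scalar
cocycle. Evaluate the cocycle identity of $\nu$ on $(fa,ga,ha)$ and pair its
$L$-component with $a$. This gives
$$
\eta(fa,ga)P(h)+\eta(ga,ha)P(f)+\eta(ha,fa)P(g)=0 .
$$
Varying $h$, we get $\eta(fa,ga)=0$. Being quadratic in $a$, this identity extends to
all $a\in L$. Polarizing $\eta(fa,a)=0$ gives $\eta(fa,b)=\eta(a,fb)$. So $\eta$ is a
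coboundary by (W3).

We may thus assume that $\eta=0$, and then that $\nu_0=0$, by Proposition
\ref{prop:rigid}. Now $\nu(D,-)$ is a cocycle $L\to\wt L$. It takes values in $L$
because $L$ is perfect. Inner derivations give coboundaries, so Proposition
\ref{prop:der} concludes.

2) Write a cocycle $\gamma$ on $L$ as $\gamma_0(b)+D\wedge\xi(b)$. Then $\xi$ is a
derivation of $L$. Set $P'(f)=\kappa(\xi(fa),a)$. Evaluate the cocycle identity on
$(fa,ga)$ and pair its $\wedge^2L$-component with $a\otimes a$. This gives
$$
Pf\wedge P'g=Pg\wedge P'f\quad\text{in }\wedge^2R .
$$
Hence $Pf\wedge P'g\wedge Pg=0$ for all $f$, so $P'g\wedge Pg=0$. Polarizing, we find
that $Pf\wedge P'g$ is also antisymmetric in $(f,g)$. So it vanishes, and $P'=0$. As $a$
varies, this shows that $\xi$ has symbol zero, so it is inner.

Subtracting a coboundary, we may then assume that $\gamma=\delta_{r_v}$ on $L$. The
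cocycle identity on $(D,b)$ says that $\gamma(D)-D\cdot r_v$ is $L$-invariant, hence
zero. So $D\cdot r_v$ is regular and $[\pa,v]=0$. This means that $v\in R_0\pa$.
\end{proof}

\section{Deformations of enveloping algebras}\label{sect:def}

In this section $\G$ is a Lie algebra with $(\wedge^2\G)^\G=(\wedge^3\G)^\G=0$. We
identify $U=U\G$ with the symmetric algebra by symmetrization. Let $\on{pr}:U\to\G$ be
the resulting equivariant projection.

\subsection{Definitions}

A \emph{deformation} of $U$ is a quasi-bialgebra structure $(m,\Delta,\Phi)$ on $U\hh$,
with the unit and counit of $U$, which reduces modulo $\hbar$ to the standard structure
$(m_0,\Delta_0,1)$. It automatically has an antipode \cite[\S1]{Dr:QH}. A
\emph{twisted morphism} $(\theta,F):A\to A'$ consists of an algebra morphism $\theta$
and an element $F\in1+\hbar A'^{\otimes2}$, compatible with the counits, such that
\begin{align}
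\theta^{\otimes2}\Delta(a)&=F\Delta'(\theta a)F^{-1},\label{tw1}\\
\theta^{\otimes3}(\Phi)&=F_{23}\,(1\otimes\Delta')(F)\,\Phi'\,
(\Delta'\otimes1)(F)^{-1}F_{12}^{-1}.\label{tw2}
\end{align}
Its \emph{inner modification} by $y\equiv1\bmod\hbar$, of counit $1$, is
$$
(y\theta y^{-1},\ (y\otimes y)F\Delta'(y)^{-1}).
$$
An \emph{equivalence} is a twisted morphism with $\theta\equiv\on{id}\bmod\hbar$.

A \emph{classical structure} is a quasi-Lie bialgebra structure
$s=(\mu,\delta,\varphi)$ on $\G\hh$ which reduces modulo $\hbar$ to the bracket of $\G$,
with $\delta\equiv0$ and $\varphi\equiv0$. Classical equivalences are composed of twists
by $\pi\in\hbar\wedge^2\G\hh$ and of isomorphisms congruent to the identity modulo
$\hbar$.

We use the following result: Theorem 1.1 of \cite{EH}, together with the compatibility
with twists proved in the last section of that paper.

\begin{thm}[Enriquez--Halbout]\label{thm:EH}
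There is a quasi-bialgebra structure $Q(s)$ on the symmetric algebra of a quasi-Lie
bialgebra $s=(\mu,\delta,\varphi)$, given by universal series of compositions of
$\mu,\delta,\varphi$ and permutations, with these properties.

1) $Q(\mu,0,0)$ is the enveloping algebra. On elements of degree one,
$\Delta-\Delta^{op}=\delta$ to first order in $\delta$.

2) If $s^\pi$ is the twist of $s$ by $\pi$, there is an equivalence between $Q(s)$ and
$Q(s^\pi)$, given by universal series in $\mu,\delta,\varphi,\pi$, which is the identity
for $\pi=0$.
\end{thm}

We call any such $Q$ a \emph{universal quantization}, and we fix one. On each symmetric
power, finitely many terms have a given order in $(\delta,\varphi,\pi)$. So the series
converge for classical structures, and $Q$ takes classical equivalences which are trivial
modulo $\hbar^n$ to equivalences with the same property.

\subsection{First order analysis}

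Let $d$ be the differential of the reduced cobar complex of the coalgebra $U$. By
Cartier's theorem, each $q$-cocycle is the sum of a coboundary and of an element of
$\wedge^q\G$. Antisymmetrization kills the coboundaries.

Suppose that two deformations $A,A'$ agree modulo $\hbar^n$, with $n\geq1$. Let
$(m_n,\Delta_n,\Phi_n)$ be the coefficient of $\hbar^n$ in their difference. It defines a
deformation of $U$ over $\CC[\epsilon]/(\epsilon^2)$. The maps
$$
(x,y)\mapsto\on{pr}\big(m_n(x,y)-m_n(y,x)\big),\qquad
x\mapsto\on{pr}^{\otimes2}(\Delta_n-\Delta_n^{op})(x)
$$
are cocycles of $\G$. They give a class
$$
[A'-A]_n\in H^2(\G,\G)\oplus H^1(\G,\wedge^2\G).
$$
This class is additive. Equivalences which are trivial modulo $\hbar^n$ change the two
cocycles by coboundaries, so they preserve it.

\begin{lemma}\label{lemma:first}
If $[A'-A]_n=0$, then an equivalence which is trivial modulo $\hbar^n$ makes $A'$ agree
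with $A$ modulo $\hbar^{n+1}$.
\end{lemma}

\begin{proof}
We must trivialize the deformation over $\CC[\epsilon]/(\epsilon^2)$. The pentagon
identity gives $d\Phi_n=0$, so after a twist $\Phi_n\in\wedge^3\G$. Quasi-coassociativity
gives $d\Delta_n(x)=-x\cdot\Phi_n$ for $x\in\G$. Antisymmetrizing, we see that $\Phi_n$ is
invariant, hence zero.

Thus $\Delta_n(x)=\gamma(x)+dy(x)$, where $\gamma(x)\in\wedge^2\G$ and $y$ is linear. By
hypothesis $\gamma$ is a coboundary. A twist by an element of $1+\epsilon\wedge^2\G$
removes it and keeps $\Phi=1$. After a linear change of coordinates given by $y$, the
elements of $\G$ are primitive. So are their commutators, and hence
$m_n(x,x')-m_n(x',x)\in\G$. This cocycle is a coboundary by hypothesis, and a change of
coordinates on $\G$ removes it. The inclusion of $\G$ now extends to a bialgebra
isomorphism from the trivial deformation.
\end{proof}

\begin{lemma}\label{lemma:morph}
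Let $j:\G\to\HH$ be a Lie algebra morphism with $(\wedge^2\HH)^\G=0$. Let $(\theta,F)$ and
$(\theta',F')$ be twisted morphisms modulo $\hbar^{n+1}$, from a deformation of $U\G$ to
one of $U\HH$, which lift $j$ and agree modulo $\hbar^n$. After an inner modification by
some $y\equiv1\bmod\hbar^n$, we have $F'\equiv F$ and
$\theta'\equiv\theta+\hbar^n\vartheta$ modulo $\hbar^{n+1}$, where $\vartheta$ is the
$j$-derivation extending a cocycle $\G\to\HH$.
\end{lemma}

\begin{proof}
Let $\hbar^n(\vartheta,F_n)$ be the difference. Then $\vartheta$ is a $j$-derivation, and
$dF_n=0$ by (\ref{tw2}). After an inner modification, $F_n\in\wedge^2\HH$. For $x\in\G$,
(\ref{tw1}) gives
$$
\vartheta(x)\otimes1+1\otimes\vartheta(x)-\Delta_0\vartheta(x)=-j(x)\cdot F_n .
$$
The left side is symmetric and the right side is antisymmetric. So $F_n=0$, and
$\vartheta(x)$ is primitive.
\end{proof}

\subsection{Reduction to classical structures}

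\begin{prop}\label{prop:reduction}
1) $Q(s)$ and $Q(s')$ are equivalent if and only if $s$ and $s'$ are.

2) Let $W$ be a vector space and let $(s_p)_{p\in\hbar W\hh}$ be classical structures such
that $s_p\bmod\hbar^n$ depends only on $p\bmod\hbar^n$. Suppose that, for all $p$ and
$n\geq1$, replacing $p$ by $p+\hbar^nw$ can produce at order $n$:
\begin{itemize}
\item a change of $\delta$ in any class of $H^1(\G,\wedge^2\G)$;
\item a change of $\mu$ in any class of $H^2(\G,\G)$, with no change of $\delta$.
\end{itemize}
Then every deformation of $U$ is equivalent to some $Q(s_p)$.
\end{prop}

\begin{proof}
Suppose that $s'-s\equiv\hbar^n(\mu_n,\delta_n,\varphi_n)$ modulo $\hbar^{n+1}$. The axioms
show that $\mu_n$ and $\delta_n$ are cocycles, and that $\varphi_n$ is invariant, hence
zero. By Theorem \ref{thm:EH},
\begin{equation}\label{diff}
[Q(s')-Q(s)]_n=([\mu_n]+\ell(\delta_n),\,[\delta_n])
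\end{equation}
for some linear map $\ell$.

2) Suppose that $A\equiv Q(s_p)\bmod\hbar^n$. By (\ref{diff}), two changes of $p$ at order
$n$ make $[A-Q(s_p)]_n$ vanish. Apply Lemma \ref{lemma:first}, and pass to the limit in
$n$.

1) One implication is Theorem \ref{thm:EH}. Conversely, suppose that
$s\equiv s'\bmod\hbar^n$ and that $e:Q(s)\to Q(s')$ is an equivalence which is trivial
modulo $\hbar^n$. This holds initially with $n=1$. Then (\ref{diff}) vanishes. A twist of
$s$ removes $\delta_n$, and then a change of coordinates removes $\mu_n$. Both are trivial
modulo $\hbar^n$, and we compose $e$ with the corresponding equivalences. Now
$s\equiv s'\bmod\hbar^{n+1}$.

Apply Lemma \ref{lemma:morph} to $e$ and the identity. After an inner modification,
$e\equiv(1+\hbar^n\xi,1)\bmod\hbar^{n+1}$ with $\xi\in\Der(\G)$. Transport $s$ by
$1+\hbar^n\xi$. This does not change $s$ modulo $\hbar^{n+1}$, and it makes $e$ trivial
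modulo $\hbar^{n+1}$. The classical equivalences used in this induction converge to an
equivalence from $s$ to $s'$.
\end{proof}

\section{The classification}\label{sect:class}

\subsection{Deformations of $UL$}

Let $G=\exp(\hbar\cV\hh)$ be the group of formal automorphisms of $X$. For
$v\in\hbar\cV\hh$, the kernel $r_v$ defines a classical structure $s_v$ on $L\hh$, with
undeformed bracket.

\begin{thm}\label{thm:all}
The map $v\mapsto Q(s_v)$ induces a bijection from $\hbar\cV\hh/G$ to the set of
equivalence classes of deformations of $UL$.
\end{thm}

\begin{proof}
By (\ref{noinv}) and Propositions \ref{prop:rigid} and \ref{prop:cob}, the family $(s_v)$
satisfies the hypotheses of Proposition \ref{prop:reduction}. It remains to decide when
$s_v$ and $s_{v'}$ are equivalent. An automorphism of $L\hh$ congruent to the identity is
$\exp(\hbar\xi)$ with $\xi\in\Der(L)\hh$. If $w$ is the symbol of $\xi$, this automorphism
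acts on residues by $\exp(\hbar w)\in G$, and every element of $G$ arises in this way.
Twists change a kernel by an arbitrary regular antisymmetric term. Since $\delta_r$
determines $r$, the structures $s_v$ and $s_{v'}$ are equivalent exactly when $v'\in Gv$.
\end{proof}

We call $A$ a \emph{quantization of} $\pa\in\cV$ if $[A-UL\hh]_1=\pa$. By (\ref{noinv}), a
cobracket on $L$ determines the associated $\varphi$. So this condition says that the
classical limit of $A$ is a twist of $(\delta_{r_\pa},\varphi_{r_\pa})$. For $A=Q(s_v)$ it
reads $v\equiv\hbar\pa\bmod\hbar^2$.

\begin{cor}\label{cor:count}
Let $X=C-S$, and let $\pa\neq0$ have divisor of zeros $Z$ on $X$. Let $W$ be a complement
of $[\pa,\cV]$ in $\cV$. Each quantization of $\pa$ is equivalent to $Q(s_v)$ for a unique
$v\in\hbar\pa+\hbar^2W\hh$, and
$$
\dim W=2g_C-1+|S|+\deg Z .
$$
\end{cor}

\begin{proof}
Modulo $\hbar^{n+2}$, the element $\exp(\hbar^nw)$ adds $\hbar^{n+1}[w,\pa]$ to $v$. This
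gives existence. Suppose that $\sigma v=v'$, where $v,v'$ have the stated form and
$\sigma\equiv1+\hbar^nw\bmod\hbar^{n+1}$. Then $[w,\pa]\in W$, so $[w,\pa]=0$ and $w=c\pa$
with $c\in\CC$. We can replace $\sigma$ by $\sigma\exp(-c\hbar^{n-1}v)$, which is trivial
modulo $\hbar^{n+1}$. By induction, $v=v'$.

Let $\omega=1/\pa$. The maps $w\mapsto w\omega$ and $w\mapsto w\omega^2$ identify
$\on{ad}\pa:\cV\to\cV$ with
\begin{equation}\label{dR}
d:\Gamma(X,\cO(Z))\to\Gamma(X,\Omega^1(2Z)).
\end{equation}
This complex contains the de Rham complex of $X$, with quotients of dimensions $\deg Z$ and
$2\deg Z$. Both complexes have $H^0=\CC$. So $\dim W=b_1(X)+\deg Z$.
\end{proof}

In particular, the Yangian is the only quantization of $d/dz$ on $\mathbb A^1$ up to
equivalence, with no homogeneity or coassociativity assumption. For $X=\mathbb G_m$ and
$\pa=z\,d/dz$, we can take $W=\CC\pa$. So the quantization of a split or twisted loop
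algebra is unique up to equivalence and change of $\hbar$.

\subsection{Deformations of $U\G^{out}$}

Let $w\in\pa+\hbar\cV\hh$ and $c\in\hbar R_0\hh$. Define a classical structure
$\tilde s_{w,c}$ on $\wt L\hh$ by
$$
[D,a]=\bar wa,\qquad \delta(x)=x\cdot r_{cw},\qquad\varphi=\varphi_{r_{cw}} .
$$
Here $\delta(D)$ is regular because $[w,cw]=0$, and the axioms hold for the same reason as
in Section \ref{sect:kernels}. The algebra $Q(\tilde s_{w,c})$ contains $Q(s_{cw})$.

\begin{thm}\label{thm:ext}
Every deformation of $U\wt L$ is equivalent to some $Q(\tilde s_{w,c})$. The pairs $(w,c)$
and $(w',c')$ give equivalent deformations if and only if
$(w',c')=(\la\,\sigma w,\la^{-1}c)$ for some $\sigma\in G$ and $\la\in1+\hbar\CC\hh$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:ext}, this family satisfies the hypotheses of Proposition
\ref{prop:reduction}. Consider a classical equivalence from $\tilde s_{w,c}$ to
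$\tilde s_{w',c'}$. Its underlying isomorphism preserves the derived algebra $L\hh$, on
which it has a symbol $\sigma\in G$. It sends $D$ to $\la^{-1}D+b$ with $b\in\hbar L\hh$,
and comparing symbols gives $w'=\la\,\sigma w$. A component $D\wedge b'$ of the twist would
add $D\wedge[a,b']$ to $\delta(a)$, so $b'=0$. Comparing residues gives
$c'w'=\sigma(cw)$, that is, $c'=\la^{-1}c$.

Conversely, given $\sigma$ and $\la$, lift $\sigma$ to an automorphism $\psi$ of $L\hh$. By
Proposition \ref{prop:der}, $\psi\bar w\psi^{-1}=\la^{-1}\bar w'+\on{ad}b$ for some
$b\in\hbar L\hh$. Set $\psi(D)=\la^{-1}D+b$. The kernels $\psi(r_{cw})$ and $r_{c'w'}$ have
the same residue, so they differ by a twist.
\end{proof}

The quantizations of the quasi-Lie bialgebra $\G^{out}$ are those with
$c\equiv\hbar\bmod\hbar^2$. If $X$ is connected, a unique $\la$ normalizes $c$ to $\hbar$.
The parameters are then the $G$-orbits of $w$, exactly as for $L$. Each further simple
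factor of $\A$ brings, besides its own parameters, one series coming from $c$.

\section{The period map}\label{sect:per}

In this section $\pa$ is nonzero on each component and has at most simple zeros. Let
$X^\circ$ be the complement of these zeros, and set $\omega=1/\pa$. For
$v\equiv\hbar\pa\bmod\hbar^2$, set $\omega_v=\hbar/v\in\Omega^1(X^\circ)\hh$.

\begin{lemma}\label{lemma:orbits}
The map $v\mapsto[\omega_v]$ induces a bijection from the $G$-orbits of such $v$ to
$[\omega]+\hbar H^1_{dR}(X^\circ)\hh$.
\end{lemma}

\begin{proof}
The group $G$ acts trivially on de Rham cohomology, by Cartan's formula. Adding
$\hbar^{n+1}w$ to $v$ adds $-\hbar^nw\omega^2$ to $\omega_v$, modulo $\hbar^{n+1}$. Since
$Z$ is reduced, the cokernel of (\ref{dR}) is $H^1_{dR}(X^\circ)$. So
$w\mapsto[w\omega^2]$ is onto, with kernel $[\pa,\cV]$. Surjectivity and injectivity now
follow by successive approximation.
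\end{proof}

\subsection{The Yangian}

On $\A[u]$, consider the kernel $r_0=t/(u_1-u_2)$, for which $\varphi_{r_0}=0$. Let $Y$ be
the quantization by $Q$ of the structure with cobracket $\hbar\delta_{r_0}$. It is a Hopf
algebra, graded by $\deg u=\deg\hbar=1$. By functoriality, $\pa_u$ acts on it as a Hopf
derivation of degree $-1$. The first assertion below is the theorem of \cite{Dr:Y,GWX}.

\begin{lemma}\label{lemma:Y}
Two homogeneous quantizations of $\pa_u$ are isomorphic, by a homogeneous map congruent to
the identity. The pair $(Y,\pa_u)$ does not depend on $Q$.
\end{lemma}

\begin{proof}
Suppose that the two quantizations agree modulo $\hbar^n$. Their difference class vanishes
for $n=1$ by hypothesis. For $n\geq2$ it vanishes because it is an element of degree $-n$
of $\CC[u]\pa_u$. Replace the equivalence of Lemma \ref{lemma:first} by its homogeneous
component. Its twist is then trivial, since $U\A[u]$ has no elements of negative degree.
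This proves the first assertion.

If two Hopf derivations of degree $-1$ agree modulo $\hbar$, the leading term of their
difference is a derivation of $\A[u]$ of degree at most $-2$. It vanishes by Proposition
\ref{prop:der}.
\end{proof}

\subsection{Charts}

Fix a component of $X$, and let $k$ be an algebraic closure of its function field. Choose an
isomorphism $L\otimes_Rk\simeq\A\otimes k$. The derivation $\pa$ extends to $k$, and Taylor
expansion gives a morphism
$$
j=e^{u\pa}:L\to\wh L=\A\otimes k[[u]].
$$
Since $\pa\neq0$, the $k$-span of $j(L)$ is dense in $\wh L$. Suppose that an element of
$\A^{\otimes2}\otimes k[[u_1,u_2]][(u_1-u_2)^{-1}]$ is invariant under $j(L)$. It is then
killed by $a$ and by $ua$ for all $a\in\A$, hence by $\A$ acting on the first factor. So
\begin{equation}\label{noinv2}
\big(\A^{\otimes2}\otimes k[[u_1,u_2]][(u_1-u_2)^{-1}]\big)^{j(L)}=0 .
\end{equation}

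Let $\wh U$ be the degree completion of $k\otimes U\A[u]$. The structure maps of $Y$ extend
to $\wh Y=\wh U\hh$, with tensor products taken over $k$ and completed by degree. Cartier's
theorem holds degree by degree, so Lemma \ref{lemma:morph} applies to $j$.

A \emph{chart} of a quantization $A$ of $\pa$ is a twisted morphism $(\theta,F):A\to\wh Y$
which lifts $j$. Let $\al\in\omega+\hbar\Omega^1_k\hh$. The dual derivation $\pa_\al$ acts
on $\wh Y$ through the coefficients. Set $\nabla_\al=\pa_\al-\pa_u$. The chart is
\emph{$\al$-horizontal} if $\nabla_\al$ kills $\theta(A)$ and $F$. Composition with an
equivalence $A'\to A$ preserves this property.

For $\tau\in\hbar k\hh$, the translation $e^{\tau\pa_u}$ is a Hopf automorphism of $\wh Y$,
and
$$
e^{\tau\pa_u}\nabla_\al e^{-\tau\pa_u}=(1+\pa_\al\tau)\nabla_{\al+d\tau}.
$$
So it takes $\al$-horizontal charts to $(\al+d\tau)$-horizontal charts.

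\begin{prop}\label{prop:exist}
$Q(s_v)$ has an $\omega_v$-horizontal chart.
\end{prop}

\begin{proof}
Set $\al=\omega_v$ and $j_\al=e^{u\pa_\al}:L\hh\to\wh L\hh$. Since $v=\hbar\pa_\al$, the
image of $r_v$ under $j_\al$ is $\hbar r_0+\pi$, where $\pi$ is regular, antisymmetric and
divisible by $\hbar$. So $j_\al$ is a morphism from $s_v$ to the twist by $\pi$ of the
structure defined by $\hbar r_0$.

The identities of Theorem \ref{thm:EH} are universal, so they hold for $\wh L$ with
completed tensor products. Composing $Q(j_\al)$ with the equivalence attached to $\pi$, we
obtain a chart. The operator $\nabla_\al$ kills $j_\al(L)$, the image of $r_v$, and $r_0$.
It therefore kills $\pi$, and it commutes with the bracket and with $\delta_{r_0}$. The
chart is built from these data, so it is horizontal.
\end{proof}

\begin{prop}\label{prop:unique}
Let $(\theta,F)$ and $(\theta',F')$ be charts of $A$, horizontal for $\al$ and $\al'$. There
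is $\tau\in\hbar k\hh$ such that $(\theta',F')$ is an inner modification of
$e^{\tau\pa_u}(\theta,F)$ and $\al'=\al+d\tau$.
\end{prop}

\begin{proof}
We first compare the charts without using horizontality. Suppose that they agree modulo
$\hbar^n$. Apply Lemma \ref{lemma:morph}, and then Proposition \ref{prop:der} with
$N=k[[u]]$, on which $R$ acts through $e^{u\pa}$. After an inner modification, we have
modulo $\hbar^{n+1}$
$$
F'\equiv F,\qquad \theta'\equiv\theta+\hbar^n\xi\circ j,\qquad
\text{where }\xi=\zeta(u)\pa_u,\ \zeta\in k[[u]].
$$

We claim that $\zeta$ is constant. Transport $\wh Y$ and $(\theta,F)$ by $\exp(\hbar^n\xi)$.
The new chart agrees with $(\theta',F')$ modulo $\hbar^{n+1}$. The new algebra agrees with
$\wh Y$ modulo $\hbar^{n+1}$, and at order $n+1$ the map $\Delta-\Delta^{op}$ changes on
$\wh L$ by $x\mapsto x\cdot(\xi r_0)$. Subtract the equations (\ref{tw1}) for the two charts
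at order $n+1$, antisymmetrize and apply $\on{pr}^{\otimes2}$. The terms coming from the
algebra morphisms are symmetric and disappear. We obtain
$j(a)\cdot(\xi r_0)=j(a)\cdot\pi$ for all $a\in L$, with $\pi$ regular. By (\ref{noinv2}),
$$
\xi r_0=-\frac{\zeta(u_1)-\zeta(u_2)}{(u_1-u_2)^2}\,t
$$
is regular. So $\zeta\in k$, as claimed.

Translation by $\hbar^n\zeta$ thus makes the charts agree modulo $\hbar^{n+1}$. In the limit
we obtain $\tau$. Replace the first chart by its translate and $\al$ by $\al+d\tau$. Then
$\theta'=y\theta y^{-1}$ and $F'=(y\otimes y)F\Delta(y)^{-1}$, and we must show that
$\al'=\al$.

Write $\pa_{\al'}=(1+\nu)\pa_\al$, so that $\nabla_{\al'}=(1+\nu)\nabla_\al+\nu\pa_u$. Set
$b=y^{-1}\nabla_{\al'}y$. Horizontality of the two charts gives
$$
[b,\theta(a)]+\nu\,\pa_u\theta(a)=0,\qquad
(b\otimes1+1\otimes b)F-F\Delta(b)+\nu\,\pa_uF=0 .
$$
Suppose that $(b,\nu)\neq0$, and let $(b_0,\nu_0)$ be its leading coefficient in $\hbar$.
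The second equation shows that $b_0$ is primitive, so $b_0\in\wh L$. The first gives
$\on{ad}b_0+\nu_0\pa_u=0$ on $j(L)$, hence on $\wh L$. This forces $\nu_0=0$ and $b_0=0$, a
contradiction. So $\nu=0$.
\end{proof}

\subsection{The period}

By Theorem \ref{thm:all} and Proposition \ref{prop:exist}, every quantization $A$ of $\pa$
has an $\al$-horizontal chart for some $\al$. By Proposition \ref{prop:unique}, the class of
$\al$ modulo $dk\hh$ depends only on the equivalence class of $A$. The collection of these
classes, over the components of $X$, is the \emph{period} $\per(A)$. The de Rham cohomology
of a component of $X^\circ$ injects into $\Omega^1_k/dk$, as one sees by taking the trace of
an algebraic primitive.

\begin{thm}\label{thm:per}
The period is a bijection from the equivalence classes of quantizations of $\pa$ to
$[\omega]+\hbar H^1_{dR}(X^\circ)\hh$. For every universal quantization $Q$,
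$$
\per Q(s_v)=[\omega_v].
$$
In particular, the equivalence class of $Q(s_v)$ does not depend on $Q$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma:Y}, the definition of the period does not involve $Q$. The formula is
Proposition \ref{prop:exist}. It also shows that the period does not depend on the
trivialization of $L\otimes_Rk$. Bijectivity follows from Theorem \ref{thm:all} and Lemma
\ref{lemma:orbits}.
\end{proof}

\section{The period of the quantum current algebras}\label{sect:currents}

Let $\A$ be simple, $X=C-S$ and $L=\A\otimes R$, and let $\pa$ have no zeros. Let $\al_i$ be
the simple roots, $\bar f_i$ the negative Chevalley generators, and $\bar h_i$ nonzero
multiples of the simple coroots.

\begin{thm}\label{thm:currents}
Let $A$ be a quantization of $\pa$. Suppose that there are lifts $h_i[x],f_i[x]\in A$ of
$\bar h_i\otimes x$ and $\bar f_i\otimes x$, linear in $x\in R\hh$, operators
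$T_{ij}\in\CC[\pa]\hh$, and a self-equivalence $(\Sigma,F_\Sigma)$ of $A$, such that
$$
[h_i[x],h_j[x']]=0,\quad [h_i[x],f_j[x']]=-f_j[T_{ij}(x)x'],\quad
\Sigma(h_i[x])=h_i[e^{\hbar\pa}x].
$$
Then $\per(A)=\la[\omega]$ for some $\la\in1+\hbar\CC\hh$. Hence $A$ is equivalent to the
algebra obtained from $Q(s_{\hbar\pa})$ by substituting $\hbar/\la$ for $\hbar$.
\end{thm}

\begin{proof}
Let $(\theta,F)$ be an $\al$-horizontal chart. Its composition with $(\Sigma,F_\Sigma)$ is
another one. Proposition \ref{prop:unique} gives $y$ and $\tau$ with $d\tau=0$, so
$\tau\in\hbar\CC\hh$, such that
\begin{equation}\label{flow}
\theta\circ\Sigma=\on{Ad}(y)\circ e^{\tau\pa_u}\circ\theta
=\on{Ad}(y)\circ e^{\tau\pa_\al}\circ\theta .
\end{equation}
The second equality holds by horizontality.

By Lemma \ref{lemma:Y}, $Y$ is Drinfeld's Yangian. At $\hbar=1$ it has a finite-dimensional
fundamental module with highest weight the first fundamental weight $\varpi$, in which
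$\varpi$ and $\varpi-\al_1$ have multiplicity one \cite[\S12.1]{CP}. Take its Rees module
for the filtration generated by a highest weight vector. This module is graded and free of
finite rank over $\CC[\hbar]$. Extending scalars to $k\hh$ gives a $\wh Y$-module $V$, on
which $A$ acts through $\theta$.

The commuting operators $h_i[1]$ lift the weight decomposition of $V/\hbar V$ to $V$. The
summands $V_\varpi$ and $V_{\varpi-\al_1}$ have rank one. The $h_1[x]$ act on both by
scalars; let $\chi(x)$ be the first scalar minus the second. The $f_1[x]$ map $V_\varpi$ to
$V_{\varpi-\al_1}$, and $f_1[1]$ does so bijectively. So $f_1[x]=p(x)f_1[1]$ on $V_\varpi$,
for a linear map $p:R\hh\to k\hh$. In $V/\hbar V$ both lines lie in degree zero, so $p$ is
congruent to the inclusion modulo $\hbar$.

The second relation gives $p(T_{11}(x)x')=\chi(x)p(x')$. Since
$T_{11}\equiv\al_1(\bar h_1)\bmod\hbar$ is invertible, $p$ is a ring morphism and
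$\chi=p\circ T_{11}$. The scalars $\chi(x)$ do not change when the representation is
conjugated by $y$. So (\ref{flow}) gives $\chi\circ e^{\hbar\pa}=e^{\tau\pa_\al}\circ\chi$.
The same identity holds for $p$, because $T_{11}$ commutes with $\pa$. Taking logarithms, we
get
$$
\hbar\,p\circ\pa=\tau\,\pa_\al\circ p .
$$
Thus $\tau=\hbar\la$ with $\la\equiv1\bmod\hbar$, and $\al=\la\,p^*\omega$. Finally, $p$ is
the restriction of a formal automorphism of $k\hh$, so $p^*\omega-\omega$ is exact. This
proves the formula for the period. The last assertion follows from Theorem \ref{thm:per},
since $\omega_{\hbar\pa/\la}=\la\omega$.
\end{proof}

We apply this to the algebra $U_\hbar\G^{out}$ of \cite{En}, taking the results of that
paper as stated there, and rescaling $\hbar$ to match our normalization of $t$. Let $A$ be
the subalgebra generated by the regular currents. By the PBW bases of \cite[\S5]{En}, it is
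a flat deformation of $UL$, and it consists of the elements of $U_\hbar\G^{out}$ which do
not involve $D$. The generator $D$ occurs neither in the twist $F_1$, nor in the coproducts
of the currents, nor in $\Delta(D)-D\otimes1-1\otimes D$. So $A$ is a sub-quasi-bialgebra,
and the inner self-equivalence defined by $e^{\hbar D}$ restricts to it.

The three relations of Theorem \ref{thm:currents} follow at once from the defining relations
of \cite[\S4]{En}. The operators $T_{ij}$ given there restrict on $R$ to series in
$\hbar\pa$, because $R$ is isotropic. Therefore $A$ is twist equivalent to the
Enriquez--Halbout quantization of $L$, up to a change of $\hbar$.

\appendix

\section{Proof of Lemma \ref{lemma:fibre}}\label{app}

Set $R_k=k\otimes R$, and let $\mm$ be the kernel of the product map $R_k\to k$. This is an
invertible maximal ideal. Set $L_0=k\otimes L$, $L_i=\mm^iL_0$ and $M=L_0/L_1$. We must show
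that the $k$-linear cohomology $H^2(L_0,M)$ vanishes. We have $[L_i,L_j]=L_{i+j}$, and
$L_0/L_{10}\simeq\A\otimes k[z]/(z^{10})$, because \'etale covers split over $R_k/\mm^{10}$.

Let $c$ be a $2$-cocycle. Since $L_1$ acts trivially on $M$, for $a\in L_0$ and $b,e\in L_1$
we have
\begin{equation}\label{coc}
a\cdot c(b,e)=c([a,b],e)+c(b,[a,e])+c([b,e],a).
\end{equation}

\subsection{The cocycle is balanced on $L_3\times L_1$}

Fix $f\in R_k$, and set $\beta(b,e)=c(fb,e)-c(b,fe)$ for $b,e\in L_1$. By (\ref{coc}),
\begin{equation}\label{beta}
a\cdot\beta(b,e)=\beta([a,b],e)+\beta(b,[a,e]).
\end{equation}
In particular $\beta$ is $L_1$-invariant. For $g\in R_k$ and $b',b'',e\in L_1$, this gives
$$
\beta([gb',b''],e)=-\beta(b'',[b',ge])=\beta([b',b''],ge).
$$
So $\beta(gb,e)=\beta(b,ge)$ for $b\in L_2$. If moreover $g\in\mm$ and $a\in L_0$, then
$$
\beta([a,gb],e)=\beta([ga,b],e)=-\beta(b,g[a,e])=-\beta(gb,[a,e]).
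$$
By (\ref{beta}), $\beta(L_3,L_1)\subset M^{L_0}=0$. Thus $c$ induces a $k$-linear map
$\bar c$ on $L_3\otimes_{R_k}L_1=\mm^4(L_0\otimes_{R_k}L_0)$.

\subsection{Reduction to a truncated current algebra}

Since $\mm^9$ is flat, the kernel of the bracket $\mm^9(L_0\otimes_{R_k}L_0)\to L_9$ is
$\mm^9$ times the kernel described in (W3). By antisymmetry and (\ref{coc}), $\bar c$ kills
it. So there is a linear map $\sigma:L_9\to M$ with $c(b,e)=\sigma([b,e])$ on
$L_8\times L_1$. Extend $\sigma$ to $L_0$ and add its coboundary to $c$. Now
$c(L_8,L_1)=0$, and (\ref{coc}) gives $c(L_9,L_0)=0$. So $c$ descends to $L_0/L_{10}$, and
it pulls back to a cocycle of $\A\otimes k[z]$.

\subsection{The case of the affine line}

By the Hochschild--Serre theorem and Whitehead's lemmas,
$$
H^2(\A[z],\A)=\on{Hom}_\A(H_2(z\A[z]),\A).
$$
Let $\beta_0$ be the highest root of $\A$. By the theorem of Garland and Lepowsky \cite{GL},
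the highest weights of $H_2(z\A[z])$ are the $2\beta_0-\al_i$, with $\al_i$ simple and not
orthogonal to $\beta_0$, if $\A$ has rank at least $2$. For $\mathfrak{sl}_2$, the only
highest weight is $2\beta_0$. None of these equals $\beta_0$, so $H^2(\A[z],\A)=0$, over
$\CC$ and hence over $k$.

The pullback of $c$ is therefore the coboundary of a linear map $\sigma'$. Evaluating on
$z\A[z]\times z^9\A[z]$, we find that $\sigma'$ kills $z^{10}\A[z]$. So $\sigma'$ descends to
$L_0/L_{10}$, and $c$ is a coboundary. \qed

\end{document}
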